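\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,tcolorbox}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ba}{\mathbf a}
\newcommand{\bs}{\mathbf s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Tm}{T_{\rm map}}
\newcommand{\Ts}{T_{\rm shuffle}}

\begin{document}
\title{How Fast Can Coded Distributed Computing Run\\ on a Network of Shared Links?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coded distributed computing spends extra Map computation to shorten the Shuffle phase of MapReduce. When all servers share one link, the best allocation of resources is known, and the two phases take time $\Theta(Q^{-1/2})$ for $Q$ output functions. We solve the allocation problem, up to polylogarithmic factors, on every \emph{product network} of fixed dimension. In such a network servers sit at the points of a grid, and shared links and shared Map nodes serve arbitrary families of axis-parallel slices, each family at its own speed. The minimum time, over all placements, task assignments and interactive coding schemes, is given by a small linear program. With equally fast links, no shared Map nodes and long enough sides, it scales as $Q^{-\tau/(\tau+1)}$, where $\tau$ is the fractional covering number of the topology. For many symmetric topologies our bounds match up to a constant, and the optimum is polynomially smaller than the time of any one-shot multicast scheme. The scheme splits the identity matrix into a few pieces, each of which can be computed or transmitted at the price set by one cut. The same splitting determines, up to a polylogarithmic factor, the memory--rate region of multi-hop product cache networks under arbitrary coded placement.
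\end{abstract}

\section{Introduction}

In MapReduce \cite{dean}, servers map input files to intermediate values, shuffle these values, and reduce them to outputs. Li, Maddah-Ali, Yu and Avestimehr \cite{li} showed that mapping each file $r$ times cuts the Shuffle load by a factor of $r$, because one coded transmission can serve many servers. Yu, Li, Maddah-Ali and Avestimehr \cite{yu} then asked how an abundant supply of servers should be used to finish a job as early as possible. They found the exact answer when one link is heard by every server. A large cluster, however, has many links, and a server may be attached to several of them. This leads to the question of this paper.
\begin{itemize}
\item \textit{How does the topology of the network determine the shortest execution time, and which scheme attains it?}
\end{itemize}

The obvious approach is to run the single-link scheme on every link. It can give nothing. Place $Q$ servers on a square grid with one link for each row and each column. Although there are now $2\sqrt Q$ links, that approach still needs time of order $Q^{-1/2}$, as on one link. We show that the optimum has order $Q^{-2/3}$.

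We treat all \emph{product networks}. The sites form a $d$-dimensional grid. A family of links is specified by a set of coordinates, and has one link for every slice in which just these coordinates vary. The families may overlap in any pattern and have different speeds. Slices may also have shared Map nodes. The model includes the single link, racks with an additional common link, and the wiring of BCube \cite{bcube} with each switch acting as a shared link. Informally, the answer is the following.

\begin{tcolorbox}
\[
\text{Map time}+\text{Shuffle time}\ \approx\ \max_{\text{boxes of sites}}\ \min\left\{\begin{array}{l}\text{time for the box to map all the files,}\\ \text{time for the box to receive all its inputs}\end{array}\right\}.
\]
\end{tcolorbox}

The right side is a cut-set bound, so the main task is to achieve it. We write the vector that each server needs as a sum of polylogarithmically many pieces, one for each dyadic shape of box. A piece mixes the values needed by many servers, and is in general useless alone. It is built so that, for \emph{every} slice at once, two costs are as small as they would be for a box of that shape: the number of files on which the piece depends, and the number of symbols needed to multicast it. Each piece is then given to the resource that handles it fastest. When a server adds up its pieces, the interference from different links cancels.

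The converse allows any number of servers, any assignment of tasks, and any interactive nonlinear protocol. A second converse shows that cancellation across transmissions is necessary: schemes that decode each packet from one transmission are polynomially slower.

~

\noindent\textbf{Related Work.}
Wan, Ji and Caire \cite{topo} studied coded computing on switched networks in which each server has one wire. There the load is dominated by the data that each server must download. Brunero and Elia \cite{madc} introduced shared Map nodes, with a single shared link. Several links have mostly been studied in coded caching \cite{mn}. Two-layer trees are understood up to a constant factor \cite{hier}. For combination networks, in which each user hears a fixed number of relays, the loads in \cite{ji,zy} have the order of the smaller of two numbers: the number of users per relay and the ratio of library size to cache size. Wan, Tuninetti, Ji and Piantanida \cite{wan} improved these schemes, in part by eliminating interference across relays. They proved order optimality in special ranges and left the intermediate cache sizes open. We know of no published characterization that covers a general class of overlapping links.

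Our building block is the code of Maddah-Ali and Niesen \cite{mn}, which is also the code used in \cite{yu}. Product placements appear in \cite{szg}, where they reduce the number of packets. The cut-set argument follows \cite{mn,ji}. Taking tensor products of telescoping differences is the idea behind Smolyak's sparse grids \cite{smolyak}, and the fractional covering number also governs one-round parallel joins \cite{bks}. What we add is that the difference of two consecutive Maddah-Ali--Niesen codes has both small rank and small support, and that this suffices to meet the cut-set bound on every product topology.

~

Section \ref{sec:def} gives the model and Section \ref{sec:main} the results. Section \ref{sec:scheme} constructs the scheme, and Section \ref{sec:conv} proves the converses. Section \ref{sec:conc} lists what remains open. The appendices treat symmetric networks and cache networks.

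\section{Problem Formulation}\label{sec:def}

As in \cite{yu}, there are $N$ files and $Q$ output functions. Mapping file $n$ produces the intermediate values $v_{1,n},\dots,v_{Q,n}\in\mathbb F_2^T$. Reducing function $q$ requires $v_{q,1},\dots,v_{q,N}$. We write $[n]=\{1,\dots,n\}$.

\begin{definition}[Product Network]
The set of \emph{sites} is $\cU=[H_1]\times\dots\times[H_d]$, and $Q=|\cU|$. For $J\subseteq[d]$, a \emph{$J$-slice} is a set of sites obtained by fixing the coordinates outside $J$ and letting those in $J$ vary. The network has the following resources.
\begin{itemize}
\item One or more \emph{link families}. Family $i$ has a set $J_i\subseteq[d]$, a constant $c_{{\rm s},i}>0$, and one link on each $J_i$-slice. Every server in the slice can transmit on the link and hears all that is sent on it.
\item Zero or more \emph{mapper families}, indexed by $k\ge1$. Family $k$ has a set $I_k\subseteq[d]$, a constant $c_{{\rm m},k}>0$, and one shared mapper on each $([d]\setminus I_k)$-slice. Its results are available to every server in the slice.
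\item \emph{Servers}, any number of which may be placed at each site. We count them as mapper family $0$, with $I_0=[d]$ and $c_{{\rm m},0}=c_{\rm m}>0$. The Map results of a server are available to that server alone.
\end{itemize}
The total number of link and mapper families, including family $0$, is $m$. $\hfill\Diamond$
\end{definition}

A coordinate that lies in every $J_i$ describes sites with identical links. In particular, the model of \cite{yu} is the case $d=1$, $J_1=\{1\}$, with no shared mappers.

\noindent{\bf Map Phase.}
Each server and each shared mapper is given a set of files. A member of family $k$ that maps a fraction $p$ of the files takes time $c_{{\rm m},k}\,p$. The largest of these times is $\Tm$.

\noindent{\bf Shuffle Phase.}
The servers follow a fixed schedule of transmissions. A transmission may be any function of the Map results available to its sender and of what the sender has heard so far. The \emph{load} $L_e$ of link $e$ is the number of bits sent on it, divided by $QNT$. A link of family $i$ is busy for time $c_{{\rm s},i}L_e$. The largest of these times is $\Ts$.

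\noindent{\bf Reduce Phase.}
Each function is assigned to one server. Servers with a function are \emph{solvers}, and the others are \emph{helpers}. A scheme is \emph{valid} if every solver can determine the inputs of its functions, whatever the intermediate values are. The time $T_{\rm reduce}$ is $c_{\rm r}$ times the largest number of functions at one server.

\begin{problem}[Resource Allocation on a Network]
Over all $N$, all choices of servers, and all valid schemes, find
\begin{align*}
T^*_{\rm sequential}&=\inf\,(\Tm+\Ts+T_{\rm reduce}),\\
T^*_{\rm parallel}&=\inf\,(\max\{\Tm,\Ts\}+T_{\rm reduce}).
\end{align*}
\end{problem}

Our converses hold for every $N$. Our schemes work whenever $N$ is a multiple of a suitable integer.

\section{Main Results}\label{sec:main}

A \emph{shape} is a real vector $\ba=(a_1,\dots,a_d)$ with $1\le a_x\le H_x$. It is \emph{dyadic} if each $a_x$ is a power of two. Write $\ba(J)=\prod_{x\in J}a_x$, and define
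\begin{equation}\label{eq:phi}
\phi(\ba)=\min\left\{\min_{k\ge0}\frac{c_{{\rm m},k}}{\ba(I_k)},\ \min_i\frac{c_{{\rm s},i}\,\ba(J_i)}{Q}\right\},\qquad
\Phi=\max_{\ba}\phi(\ba),\qquad
\gamma=3^d\prod_{x=1}^d(1+\log_2H_x).
\end{equation}

\begin{theorem}[Product Networks]\label{th:main}
For every product network,
\begin{equation}\label{eq:main}
\frac{\Phi}{2^dm}\ \le\ T^*_{\rm parallel}-c_{\rm r}\ \le\ T^*_{\rm sequential}-c_{\rm r}\ \le\ 3^d\sum_{\ba\ {\rm dyadic}}\phi(\ba)\ \le\ \gamma\,\Phi .
\end{equation}
The upper bound is approached by schemes that use one round of binary linear transmissions.
\end{theorem}

\begin{remark}
A box with sides $a_1,\dots,a_d$ meets $\ba(I_k)$ mappers of family $k$. Each link of family $i$ that meets the box serves $\ba(J_i)$ of its sites. This explains the two terms in \eqref{eq:phi}. In the variables $\log a_x$, finding $\log\Phi$ is a linear program. For fixed $d$ and $m$, the two ends of \eqref{eq:main} differ by a factor $O(\log^d(2Q))$, for all speeds and side lengths.
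\end{remark}

Call a network \emph{uniform} if it has no shared mappers, every $J_i$ is nonempty, and all links have the same constant $c_{\rm s}$. Its \emph{fractional covering number} is
\begin{equation}\label{eq:tau}
\tau=\min\Big\{\sum_x y_x:\ y\ge0,\ \ \sum_{x\in J_i}y_x\ge1\text{ for all }i\Big\}.
\end{equation}
A uniform network is \emph{$j$-regular} if all sides equal $H$, every $J_i$ has $j$ elements, and every coordinate lies in the same number of the sets $J_i$. Asymptotic notation for regular networks refers to $H\to\infty$, with the sets $J_i$ and the constants $c_{\rm m},c_{\rm s}$ fixed.

\begin{theorem}[The Exponent of a Topology]\label{th:exp}
Consider a uniform network with $z=c_{\rm m}Q/c_{\rm s}\ge1$, and let $y$ attain \eqref{eq:tau}. If $H_x\ge z^{y_x/(\tau+1)}$ for all $x$, then
\begin{equation}\label{eq:exp}
\Phi=c_{\rm m}^{1/(\tau+1)}\,(c_{\rm s}/Q)^{\tau/(\tau+1)} .
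\end{equation}
For a $j$-regular network the following hold.
\begin{enumerate}
\item $\Phi=\Theta(Q^{-d/(d+j)})$.
\item If the indicator vectors of the sets $J_i$ span $\mathbb R^d$, then $T^*_{\rm sequential}-c_{\rm r}$ and $T^*_{\rm parallel}-c_{\rm r}$ are both $\Theta(Q^{-d/(d+j)})$.
\item The sum in \eqref{eq:main} can be achieved, up to a constant factor, with exactly $Q$ servers and no helpers.
\end{enumerate}
\end{theorem}

\begin{remark}
For one link $\tau=1$, and \eqref{eq:exp} gives $\sqrt{c_{\rm m}c_{\rm s}/Q}$, in agreement with \cite{yu}. There the load falls in inverse proportion to the fraction $p$ of files mapped by a server. Theorem \ref{th:exp} corresponds to a load of about $p^{-1/\tau}/Q$ on each link.
\end{remark}

\begin{remark}
Reduce time $c_{\rm r}$ requires at least $Q$ servers. By part 3, on regular networks this smallest possible number already gives our time bound, up to a constant.
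\end{remark}

A scheme is \emph{one-shot} if the intermediate values are cut into equal packets, each transmission is an XOR of packets, and each solver recovers each missing packet from one transmission by removing packets that it computed itself. Uncoded shuffling is one-shot. So is the scheme of \cite{yu}, whether it is run on one link or separately on many.

\begin{theorem}[One-Shot Schemes]\label{th:one}
On a $j$-regular network, every one-shot scheme with one solver at each site and any number of helpers satisfies
\[
\max\{\Tm,\Ts\}=\Omega\big(\min\{Q^{-1/2},\,Q^{-(1-j/d)}\}\big).
\]
\end{theorem}

\begin{remark}
For $j<d$, the exponent $d/(d+j)$ exceeds both $1/2$ and $1-j/d$. One-shot schemes therefore lose a power of $Q$. Every example below satisfies the spanning condition of Theorem \ref{th:exp}.
\end{remark}

\begin{center}
\begin{tabular}{lccc}
\hline
The sets $J_i$ & $\tau$ & Optimal time & One-shot lower bound\\
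\hline
$\{1\}$ (one link) & $1$ & $Q^{-1/2}$ & $Q^{-1/2}$\\
$\{1\},\{2\}$ (rows and columns) & $2$ & $Q^{-2/3}$ & $Q^{-1/2}$\\
$\{1\},\dots,\{d\}$ with $d\ge2$ (BCube wiring) & $d$ & $Q^{-d/(d+1)}$ & $Q^{-(d-1)/d}$\\
Edges of a five-cycle & $5/2$ & $Q^{-5/7}$ & $Q^{-3/5}$\\
Lines of the Fano plane & $7/3$ & $Q^{-7/10}$ & $Q^{-4/7}$\\
\hline
\end{tabular}
\end{center}

The last result concerns caching over several hops. A \emph{product cache network} on $\cU$ has node families and link families, $m$ in total.
\begin{itemize}
\item Node family $k$ has one node on each $([d]\setminus I_k)$-slice. One family is the \emph{origin}, with $I_k=\emptyset$. It holds a library of $N\ge Q$ independent files of equal size. One family consists of the \emph{users}, with $I_k=[d]$. Each node of a family $k$ other than the origin has a cache of $\mu_kN$ files, where $\mu_k\ge0$.
\item Link family $i$ goes from a node family $k$ to a node family $k'$, and has a set $J_i$ with $I_k\subseteq[d]\setminus J_i\subseteq I_{k'}$. The link on a $J_i$-slice carries at most $R_i$ files. It is fed by the node of family $k$ whose slice contains it, and is heard by the nodes of family $k'$ whose slices lie in it. The directed graph formed by the families is acyclic.
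\end{itemize}
The caches are filled with arbitrary functions of the library. Each user then requests a file, the requests become known to all, and each node transmits functions of what it stores and hears. The sizes $(\mu_k,R_i)$ are \emph{achievable} if, for some file size, all users can always decode.

A \emph{route} is a directed path of families that ends at the users. It may consist of the user family alone. Its \emph{strength} at shape $\ba$ is the minimum of $R_i/\ba(J_i)$ over its link families and of $\mu_k\ba(I_k)$ for its first node family $k$. The last term is omitted if the route starts at the origin. Let $\psi(\ba)$ be the largest strength of a route, and let $\Psi=\min_\ba\psi(\ba)$.

\begin{theorem}[Cache Networks]\label{th:cache}
The sizes $(\mu_k,R_i)$ are achievable if $\Psi\ge\gamma$, and are not achievable if $\Psi<1/(2^{d+1}m)$.
\end{theorem}

\begin{remark}
Multiplying all sizes by a constant multiplies $\Psi$ by that constant. Theorem \ref{th:cache} thus determines the whole memory--rate region up to a factor $2^{d+1}m\gamma$. The scheme stores uncoded packets, so coded placement can gain at most this factor.
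\end{remark}

\section{Achievability Schemes}\label{sec:scheme}

We first work through rows and columns, where the two link families can be used one after the other. We then prove the splitting lemma that handles arbitrary overlaps, and give the general scheme. All matrices are over $\mathbb F_2$.

\subsection{Illustrative Example}

Let $\cU=[H]^2$, with a link on every row and every column, and fix $1\le t<H$. Label the files by pairs $(\cA,\cB)$ of $t$-subsets of $[H]$. Let $v_{g,h}(\cA,\cB)$ be the value that the solver in row $g$ and column $h$ needs from file $(\cA,\cB)$.

\noindent{\bf Map Phase Design.}
Solver $(g,h)$ maps the files with $g\in\cA$ and $h\in\cB$. These form a fraction $p=(t/H)^2$ of all files.

\noindent{\bf Shuffle Phase Design.}
For every $(t+1)$-subset $\cS$ of $[H]$ and every $\cB$, helpers send on column $h$ the symbol
\[
\bigoplus_{g'\in\cS}v_{g',h}(\cS\setminus\{g'\},\cB).
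\]
For $g\notin\cA$, the choice $\cS=\cA\cup\{g\}$ gives solver $(g,h)$ its value $v_{g,h}(\cA,\cB)$ plus the interference
\[
Z_{g,h}(\cA,\cB)=\bigoplus_{g'\in\cA}v_{g',h}\big((\cA\cup\{g\})\setminus\{g'\},\,\cB\big).
\]
For $g\in\cA$, put $Z_{g,h}(\cA,\cB)=v_{g,h}(\cA,\cB)$. It now suffices for the solver to learn every $Z_{g,h}(\cA,\cB)$.

Each file that occurs in $Z_{g,h'}(\cA,\cB)$ has $g$ in its first label and has second label $\cB$. Hence, if $h\in\cB$, solver $(g,h)$ knows $Z_{g,h'}(\cA,\cB)$ for all $h'$. For every $\cA$ and $\cS$, helpers send on row $g$ the symbol
\[
\bigoplus_{h'\in\cS}Z_{g,h'}(\cA,\cS\setminus\{h'\}).
\]
If $h\notin\cB$, take $\cS=\cB\cup\{h\}$. The solver knows every term except $Z_{g,h}(\cA,\cB)$, and so decodes it.

Every link has load $(H-t)/((t+1)Q)$. For $t\approx H^{1/3}$, both this load and $p$ are about $Q^{-2/3}$. The row links have delivered, in coded form, the interference created on the column links.

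\subsection{Splitting the Identity}

An \emph{$(H,B)$-matrix} has its rows and its columns indexed by $[H]\times[B]$. It acts on lists $(f_1,\dots,f_H)$ of vectors of length $B$. The \emph{support} of $h\in[H]$ is the set of $\beta\in[B]$ for which some entry in a row $(h,\cdot)$ and a column $(\cdot,\beta)$ is nonzero. Thus the $h$-th output vector depends only on those positions of the input vectors that lie in the support of $h$. The \emph{width} of the matrix is the largest size of a support. Both rank and width are subadditive.

The first lemma is the code of \cite{mn}, written as a matrix.

\begin{lemma}\label{lem:mn}
For all positive integers $H$ and $a$ there are an integer $B$ and an $(H,B)$-matrix $P$ with
\[
\operatorname{rank}P\le(a-1)B,\qquad \operatorname{width}(I-P)\le B/a .
\]
The same is true for every multiple of $B$.
\end{lemma}

\begin{proof}
Index the $B=\binom{aH}{H}$ positions by the $H$-subsets $\cA$ of $[aH]$. For each $(H+1)$-subset $\cS$ of $[aH]$, let
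\[
X_\cS=\sum_{h'\in\cS\cap[H]}f_{h'}(\cS\setminus\{h'\}).
\]
Define $(Pf)_h(\cA)=X_{\cA\cup\{h\}}$ if $h\notin\cA$, and $(Pf)_h(\cA)=0$ otherwise. The rank of $P$ is at most the number of sets $\cS$, which is $B(a-1)H/(H+1)$.

If $h\in\cA$, then $(f-Pf)_h(\cA)=f_h(\cA)$. If $h\notin\cA$, the term $f_h(\cA)$ cancels, and
\[
(f-Pf)_h(\cA)=\sum_{h'\in\cA\cap[H]}f_{h'}\big((\cA\cup\{h\})\setminus\{h'\}\big).
\]
In both cases only positions that contain $h$ occur, and there are $B/a$ of these. For a multiple of $B$, take the Kronecker product of $P$ with an identity matrix.
\end{proof}

In $I=P+(I-P)$, one term has small rank and the other has small width. The next lemma gives terms that have both.

\begin{lemma}[Splitting Lemma]\label{lem:split}
Let $H\ge1$ and $\sigma=\lfloor\log_2H\rfloor$. There are an integer $B$ and $(H,B)$-matrices $\Delta^0,\dots,\Delta^\sigma$ with sum $I$ such that
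\[
\operatorname{rank}\Delta^s\le3\cdot2^sB,\qquad \operatorname{width}\Delta^s\le\tfrac32\cdot2^{-s}B\qquad(0\le s\le\sigma).
\]
\end{lemma}

\begin{proof}
For $0\le s\le\sigma$, let $P^s$ be given by Lemma \ref{lem:mn} with $a=2^s$, using a common $B$. Then $P^0=0$. Put $P^{\sigma+1}=I$ and
\[
\Delta^s=P^{s+1}-P^s=(I-P^s)-(I-P^{s+1}).
\]
The sum telescopes to $I$. For $s<\sigma$, the first expression gives rank at most $(2^{s+1}+2^s)B$. For $s=\sigma$, the rank is at most $HB<2^{\sigma+1}B$. The second expression gives width at most $(2^{-s}+2^{-s-1})B$.
\end{proof}

\subsection{General Description}

Place one solver at each site, and index the functions by $\cU$. Apply Lemma \ref{lem:split} to every side $H_x$, obtaining $B_x$ and matrices $\Delta_x^s$. A \emph{batch} consists of $B=\prod_xB_x$ files, labelled by $\beta\in[B_1]\times\dots\times[B_d]$. We split the input into $G$ batches and treat them all alike.

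For a batch, let $\mathbf v=(v_{u,\beta})$ be the vector of all its intermediate values, and let $\mathbf v_u$ be the part needed by solver $u$. Identify $(u,\beta)$ with $((u_x,\beta_x))_{x\in[d]}$. For each dyadic shape $\ba=(2^{s_1},\dots,2^{s_d})$, define
\[
Y^\ba=\big(\Delta_1^{s_1}\otimes\dots\otimes\Delta_d^{s_d}\big)\,\mathbf v .
\]
Its part $Y_u^\ba$ is the \emph{piece} of shape $\ba$ for solver $u$. A Kronecker product of identity matrices is an identity matrix, so
\begin{equation}\label{eq:sum}
\mathbf v_u=\sum_{\ba\ {\rm dyadic}}Y^\ba_u\qquad\text{for every }u\in\cU .
\end{equation}

\begin{lemma}\label{lem:piece}
Let $\ba$ be dyadic, let $J\subseteq[d]$ and $I=[d]\setminus J$, and let $E$ be a $J$-slice.
\begin{enumerate}
\item Among the entries of the pieces $Y_u^\ba$, $u\in E$, there are at most $3^d\,\ba(J)B$ of which all the others are linear combinations.
\item These pieces depend only on the intermediate values of a set of at most $3^dB/\ba(I)$ files.
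\end{enumerate}
\end{lemma}

\begin{proof}
Consider the rows of $\bigotimes_x\Delta_x^{s_x}$ that belong to sites of $E$. They form a Kronecker product. For $x\in J$, its factor is the whole matrix $\Delta_x^{s_x}$. For $x\in I$, its factor consists of the $B_x$ rows $(u_x,\cdot)$ of $\Delta_x^{s_x}$, where $u_x$ is the value of coordinate $x$ on $E$.

Ranks multiply, so these rows have rank at most $\prod_{x\in J}(3a_xB_x)\prod_{x\in I}B_x\le3^d\ba(J)B$. A basis chosen among the rows proves part 1.

A file $\beta$ can occur in one of the rows only if, for every $x\in I$, the label $\beta_x$ lies in the support of $u_x$ in $\Delta_x^{s_x}$. The number of such files is at most $\prod_{x\in I}(3B_x/2a_x)\prod_{x\in J}B_x\le3^dB/\ba(I)$. This proves part 2.
\end{proof}

Assign each dyadic shape $\ba$ to a family that attains the minimum in the definition of $\phi(\ba)$.

\noindent{\bf Map Phase Design.}
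Suppose that $\ba$ is assigned to mapper family $k$. Each mapper of that family maps, in every batch, the files given by part 2 of Lemma \ref{lem:piece} for its slice. For $k=0$, the mapper is the solver itself and the slice is its site. Every solver $u$ can then compute $Y_u^\ba$. This adds at most $3^dc_{{\rm m},k}/\ba(I_k)=3^d\phi(\ba)$ to the time of each mapper in the family.

In addition, we place $G$ helpers on every link. Each of them maps one batch, in time $c_{\rm m}/G$.

\noindent{\bf Shuffle Phase Design.}
Suppose that $\ba$ is assigned to link family $i$. On each link of the family, the helper for each batch sends the entries given by part 1 of Lemma \ref{lem:piece} for the slice of that link. Every solver $u$ hears one link of the family and computes $Y_u^\ba$ from it. A batch has $QB$ intermediate values, so the load of the link increases by at most $3^d\ba(J_i)/Q$. Its busy time increases by at most $3^d\phi(\ba)$.

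Each solver now has all its pieces, and adds them as in \eqref{eq:sum}. The scheme is therefore valid, $T_{\rm reduce}=c_{\rm r}$, and
\begin{equation}\label{eq:ach}
\Tm+\Ts\le\frac{c_{\rm m}}G+3^d\sum_{\ba\ {\rm dyadic}}\phi(\ba).
\end{equation}
There are at most $\gamma/3^d$ dyadic shapes. Letting $G$ grow proves the upper bounds of Theorem \ref{th:main}.

\section{Converse}\label{sec:conv}

\subsection{Key Lemma}

\begin{lemma}\label{lem:cut}
For every valid scheme and every shape $\ba$ with integer sides,
\begin{equation}\label{eq:cut}
\Tm\sum_{k\ge0}\frac{\ba(I_k)}{c_{{\rm m},k}}+\Ts\sum_i\frac{Q}{c_{{\rm s},i}\,\ba(J_i)}\ \ge\ 1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $V=\ba([d])$. For each $x$, independently choose a uniformly random $a_x$-subset of $[H_x]$, and call the product of these subsets a box. Each site lies in the box with probability $V/Q$. The expected number of functions reduced in the box is therefore $V$. Fix a box in which at least $V$ functions are reduced, and select $V$ of them.

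The selected functions belong to at most $V=\ba(I_0)$ solvers. For $k\ge1$, the box meets $\ba(I_k)$ mappers of family $k$. Let $\eta$ be the fraction of files mapped by at least one of these solvers or mappers. Then
\begin{equation}\label{eq:eta}
\eta\le\Tm\sum_{k\ge0}\frac{\ba(I_k)}{c_{{\rm m},k}} .
\end{equation}

Let the intermediate values of the selected functions on the other $(1-\eta)N$ files vary, and fix all remaining intermediate values. The Map results available to the selected solvers are then constant. Everything they hear is sent on links that meet the box. Since they decode, the contents of these links determine the $V(1-\eta)NT$ free bits. The loads of these links thus add up to at least $V(1-\eta)/Q$.

The box meets $V/\ba(J_i)$ links of family $i$, and each has load at most $\Ts/c_{{\rm s},i}$. Hence
\[
1-\eta\le\Ts\sum_i\frac{Q}{c_{{\rm s},i}\,\ba(J_i)} .
\]
Adding \eqref{eq:eta} gives \eqref{eq:cut}.
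\end{proof}

\subsection{Converse Bound for Product Networks}

Take a shape that attains $\Phi$ and round its sides down to integers, obtaining $\ba$. Each side shrinks by a factor of at most two. The Map terms of \eqref{eq:phi} do not decrease, and the link terms decrease by a factor of at most $2^d$. Thus $\phi(\ba)\ge2^{-d}\Phi$.

The two sums in \eqref{eq:cut} have $m$ terms in all, and each term is at most $1/\phi(\ba)$. It follows that
\[
\max\{\Tm,\Ts\}\ge\frac{\phi(\ba)}m\ge\frac{\Phi}{2^dm}.
\]
Since $T_{\rm reduce}\ge c_{\rm r}$, this completes the proof of Theorem \ref{th:main}.

\subsection{Converse Bound for One-Shot Schemes}

Let there be $\ell$ link families, so that there are $\ell Q/H^j$ links with $H^j$ solvers each. Let $p$ be the largest fraction of files mapped by a solver. If $p>1/2$, then $\Tm>c_{\rm m}/2$ and we are done. Otherwise there are at least $QN/2$ \emph{missing} pairs $(u,n)$, meaning that solver $u$ has not mapped file $n$.

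For each of the $\ell$ links at $u$, count the solvers on it that map file $n$, and let $\nu(u,n)$ be the sum of these counts. Then
\[
\sum_{u,n}\nu(u,n)\le Q\,\ell H^jpN .
\]
Suppose that $u$ recovers a packet of $v_{u,n}$ from some transmission. Any other solver that recovers a packet from this transmission must remove the packet of $u$, and so has mapped file $n$. The transmission therefore delivers at most $1+\nu(u,n)$ packets. Divide the length of each transmission equally among the packets that it delivers. By the Cauchy--Schwarz inequality,
\[
\sum_eL_e\ \ge\ \frac1{QN}\sum_{(u,n)\ {\rm missing}}\frac1{1+\nu(u,n)}\ \ge\ \frac1{2(1+2\ell H^jp)} .
\]
Some link thus has load at least
\[
\frac{H^j}{2\ell Q(1+2\ell H^jp)}\ \ge\ \frac{\min\{H^j,1/p\}}{2\ell(1+2\ell)\,Q}.
\]
Finally, $\Tm\ge c_{\rm m}p$ and $\max\{p,1/(pQ)\}\ge Q^{-1/2}$, while $H^j/Q=Q^{-(1-j/d)}$. This proves Theorem \ref{th:one}.

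\section{Conclusion and Future Directions}\label{sec:conc}

On every product network of fixed dimension, the shortest execution time is determined up to a polylogarithmic factor by a single worst box. Reaching it can require a solver to combine transmissions from several links, and the benefit of doing so is a power of the number of functions.

Three questions remain. First, unlike the single-link result of \cite{yu}, our characterization is not exact, and we do not know whether the logarithms in Theorem \ref{th:main} can always be removed. Second, the scheme needs a number of files that is exponential in the side lengths, and we have not tried to reduce it. Third, our proof needs the product structure. A test case for general topologies is a network whose links are the vertices, and whose sites are the edges, of a graph with large degree and large girth. Small sets of sites then meet many links, so the cut-set bound is weak. We do not know whether it can be achieved.

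\appendices

\section{Proof of Theorem \ref{th:exp}}

\emph{The value of $\Phi$.} In a uniform network,
\[
\phi(\ba)=\frac{c_{\rm s}}Q\min\Big\{\frac z{\ba([d])},\ \min_i\ba(J_i)\Big\}.
\]
Let $w=\min_i\ba(J_i)\ge1$. If $w>1$, the vector $(\log a_x/\log w)_x$ is feasible in \eqref{eq:tau}, so $\ba([d])\ge w^\tau$. This also holds if $w=1$. Hence
\[
\phi(\ba)\le\frac{c_{\rm s}}Q\min\{zw^{-\tau},w\}\le\frac{c_{\rm s}}Q\,z^{1/(\tau+1)} .
\]
Equality holds for $a_x=z^{y_x/(\tau+1)}$, which is a shape by assumption. This proves \eqref{eq:exp}.

\emph{Part 1.} In a $j$-regular network, adding the constraints in \eqref{eq:tau} gives $\tau\ge d/j$, and $y_x=1/j$ attains this value. The condition on the sides becomes $H\ge z^{1/(d+j)}$. It holds for large $H$, since $z=\Theta(H^d)$. Now apply \eqref{eq:exp}.

\emph{Part 2.} Write $a_x=z^{1/(d+j)}2^{\xi_x}$. Then $\phi(\ba)=\Phi\,2^{f(\xi)}$, where
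\[
f(\xi)=\min\Big\{-\sum_x\xi_x,\ \min_i\sum_{x\in J_i}\xi_x\Big\}.
\]
Suppose that $f(\xi)\ge0$. The sums over the sets $J_i$ are then nonnegative. By regularity, their total is a positive multiple of $\sum_x\xi_x\le0$. They all vanish, and the spanning condition gives $\xi=0$.

So $f$ is negative away from the origin. It is also continuous and positively homogeneous. Hence $f(\xi)\le-\epsilon\|\xi\|_1$ for some $\epsilon>0$ that depends only on the sets $J_i$. For dyadic shapes, $\xi$ ranges over part of a translate of $\mathbb Z^d$. Therefore
\[
\sum_{\ba\ {\rm dyadic}}\phi(\ba)\le\Phi\left(\frac2{1-2^{-\epsilon}}\right)^d,
\]
and Theorem \ref{th:main} gives the claim.

\emph{Part 3.} Let there be $\ell$ link families. Run the scheme of Section \ref{sec:scheme} with $G=QH^j$ batches, and pad its messages so that every link carries the same number $b$ of bits per batch. This does not change $\Ts$. Now remove the helpers, and let each solver also map $H^j$ whole batches, with each batch going to one solver. This adds $c_{\rm m}/Q=O(\Phi)$ to the Map time.

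For every link, a solver computes the messages of its $H^j$ batches and addresses one to each of the $H^j$ sites on that link. Every ordered pair of sites then has $\ell b$ bits to transfer. We route them in $d$ rounds. Round $x$ corrects coordinate $x$, using one fixed link family with $x\in J_i$.

Before round $x$, a site holds the data of the pairs whose destination agrees with it on the coordinates before $x$, and whose source agrees with it on the other coordinates. There are exactly $Q$ such pairs. A link therefore carries at most $H^jQ\ell b=\ell Gb$ bits in each round. In a final round, the messages are sent on their intended links, each of which carries $Gb$ bits. The durations of all rounds add up to at most $d\ell+1$ times the original Shuffle time. Together with \eqref{eq:ach}, this proves part 3.

\section{Proof of Theorem \ref{th:cache}}

\emph{Achievability.} Suppose that $\Psi\ge\gamma$. Cut each file into $B$ packets, labelled as in Section \ref{sec:scheme}. Let $\mathbf v_u$ consist of the packets of the file requested by user $u$, and define the pieces $Y_u^\ba$ as before. Assign each dyadic shape $\ba$ to a route of strength at least $\gamma$ at $\ba$.

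Let $k$ be the first node family of this route. Unless it is the origin, each of its nodes stores, from \emph{every} file, the packets whose labels are given by part 2 of Lemma \ref{lem:piece} for its slice. These labels do not depend on the requests. They occupy a fraction at most $3^d/\ba(I_k)\le3^d\mu_k/\gamma$ of the library. The node can then compute $Y_u^\ba$ for all $u$ in its slice. The origin can do so as well.

Every link of a family $i$ on the route carries the entries given by part 1 of Lemma \ref{lem:piece} for its slice. Their size is at most $3^d\ba(J_i)\le3^dR_i/\gamma$ files. The slices along a route are nested. By induction, every node on the route therefore knows the pieces of all users in its slice, and can form the messages that it must send.

There are at most $\gamma/3^d$ shapes, so no cache or link exceeds its size. Each user obtains all its pieces and decodes by \eqref{eq:sum}.

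\emph{Converse.} Suppose that the sizes are achievable. Round down a shape that attains $\Psi$. The resulting integer shape $\ba$ has $\psi:=\psi(\ba)\le2^d\Psi$. Call link family $i$ \emph{strong} if $R_i/\ba(J_i)>\psi$. Let $\mathcal T$ consist of the user family and of all node families that reach it along strong link families.

No route has strength greater than $\psi$. Hence the origin is not in $\mathcal T$, and $\mu_k\ba(I_k)\le\psi$ for all $k\in\mathcal T$. By the definition of $\mathcal T$, no link family that enters $\mathcal T$ from outside is strong.

Fix a box of shape $\ba$, with $V=\ba([d])\le N$ users. Consider the nodes of the families in $\mathcal T$ whose slices meet the box. Any link heard by such a node meets the box, and so does the slice of the node that feeds it. By acyclicity, all that these nodes know is determined by their caches and by the links that enter $\mathcal T$ and meet the box.

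Choose $n=\lfloor N/V\rfloor$ request vectors in which the users of the box ask for $nV$ distinct files in total. These files are determined by the caches just described and by $n$ uses of the entering links. Counting bits gives
\[
nV\le N\sum_{k\in\mathcal T}\mu_k\ba(I_k)+n\sum_{i\ {\rm entering}\ \mathcal T}\frac{V R_i}{\ba(J_i)} .
\]
Since $nV\ge N/2$, dividing by $nV$ gives $1\le2m\psi\le2^{d+1}m\Psi$. This proves Theorem \ref{th:cache}.

\end{document}
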